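# A short proof of the $L_\infty$-embedding theorem for products of multisymplectic manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shahbazi and Zambon constructed an explicit $L_\infty$-embedding of $L_\infty(M_a,\omega_a)\oplus L_\infty(M_b,\omega_b)$ into $L_\infty(M_a\times M_b,\omega_a\wedge\omega_b)$. Their proof checks the morphism identities case by case. We prove the same theorem, with the same formula and for possibly degenerate forms, by one application of the Leibniz rule. Their product theorem for homotopy moment maps then follows by composition.

## 1. The theorem

Let $(M,\omega)$ be *pre-$n$-plectic*: $M$ is a nonempty manifold, $n\ge1$, and $\omega$ is a closed $(n+1)$-form. An $(n-1)$-form $\alpha$ is *Hamiltonian* if $d\alpha=-\iota_{v_\alpha}\omega$ for some vector field $v_\alpha$. Put
$$L^0=\Omega^{n-1}_{\rm Ham}(M),\qquad L^i=\Omega^{n-1+i}(M)\quad(1-n\le i<0),$$
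and write $\deg\alpha=i$ for $\alpha\in L^i$. For $k\ge0$ and $\alpha_1,\dots,\alpha_k\in L^0$, set
$$[\alpha_1,\dots,\alpha_k]=-(-1)^{k(k+1)/2}\,\iota_{v_{\alpha_k}}\cdots\iota_{v_{\alpha_1}}\omega=-(-1)^k\,\iota_{v_{\alpha_1}}\cdots\iota_{v_{\alpha_k}}\omega .$$
This does not depend on the choice of the $v_{\alpha_i}$, because contractions anticommute. The empty bracket is $-\omega$. The bracket is defined to be $0$ if some entry has negative degree.

The *algebra of observables* $L_\infty(M,\omega)$ of Rogers [R] (see [Z] for degenerate $\omega$) is the $L_\infty$-algebra on $L$ with
$$l_1=d\ \text{ on }L^{<0},\qquad l_1=0\ \text{ on }L^0,\qquad l_k=[\,\cdot\,,\dots,\cdot\,]\quad(k\ge2).$$

Now let $(M_a,\omega_a)$ be pre-$n_a$-plectic and $(M_b,\omega_b)$ pre-$n_b$-plectic, with algebras of observables $L_a$ and $L_b$. Forms and vector fields on the factors are also regarded as objects on $M_a\times M_b$. Throughout,
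$$p=n_a+1,\qquad \lambda_0=1,\qquad \lambda_j=\tfrac12\quad(j\ge1).$$

**Theorem 1** ([SZ, Theorem 4.2]). *The graded skew-symmetric maps given, for homogeneous $\alpha_i\in L_a$ and $\beta_j\in L_b$, by*
$$
\begin{aligned}
H_{k+m}(\alpha_1,\dots,\alpha_k,\beta_1,\dots,\beta_m)={}&-\delta_{k,1}\,\lambda_m\,(-1)^{m(p+\deg\alpha_1)}\;\alpha_1\wedge[\beta_1,\dots,\beta_m]\\
&-\delta_{m,1}\,\lambda_k\,(-1)^{p\deg\beta_1+k}\;[\alpha_1,\dots,\alpha_k]\wedge\beta_1
\end{aligned}\tag{1}
$$
*form an $L_\infty$-morphism*
$$H\colon L_a\oplus L_b\rightsquigarrow L_\infty(M_a\times M_b,\ \omega_a\wedge\omega_b).$$
*Its first component is injective if and only if neither $\omega_a$ nor $\omega_b$ is identically zero.*

The exclusion of the zero form in the injectivity statement is tacit in [SZ], and no other choice of $H$ can avoid it. If $M_a$ and $M_b$ are points and $n_a=n_b=1$, then in degree $0$ the source is $\mathbb R^2$ and the target is $0$.

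A *homotopy moment map* [CFRZ] for an action of a Lie group $G$ on $(M,\omega)$, with generators $v_\xi$ for $\xi\in\mathfrak g$, is an $L_\infty$-morphism $f\colon\mathfrak g\rightsquigarrow L_\infty(M,\omega)$ such that $df_1(\xi)=-\iota_{v_\xi}\omega$.

**Corollary 2** ([SZ, Theorem 2.3 and Remark 2.4]). *Let $f^a$ and $f^b$ be homotopy moment maps for actions of $G_a$ on $(M_a,\omega_a)$ and of $G_b$ on $(M_b,\omega_b)$. The action of $G_a\times G_b$ on $(M_a\times M_b,\omega_a\wedge\omega_b)$ has a homotopy moment map $F$ with components*
$$
\begin{aligned}
F_{k+m}(\xi_1,\dots,\xi_k,\eta_1,\dots,\eta_m)={}&-\lambda_m(-1)^{pm}\,f^a_k(\xi_1,\dots,\xi_k)\wedge[f^b_1\eta_1,\dots,f^b_1\eta_m]\\
&-\lambda_k(-1)^{p(m+1)+k}\,[f^a_1\xi_1,\dots,f^a_1\xi_k]\wedge f^b_m(\eta_1,\dots,\eta_m),
\end{aligned}
$$
*where $\xi_i\in\mathfrak g_a$, $\eta_j\in\mathfrak g_b$ and $f^a_0=f^b_0=0$. Moreover, $F=H\circ(f^a\oplus f^b)$.*

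### Previous work

Shahbazi and Zambon first construct $F$. They use the description of homotopy moment maps as primitives in a double complex, due to Frégier, Laurent-Gengoux and Zambon [FLZ] and to Ryvkin and Wurzbacher [RW1], and they find a primitive of a product by the Leibniz rule [SZ, Lemma 2.2].

They then guess $H$ from $F$ and prove Theorem 1 by a separate and much longer argument [SZ, §4.2]. It inserts an ansatz into the unshuffle identities for $L_\infty$-morphisms, treats six cases for $(k,m)$ with further subcases, and uses a higher Cartan formula from [CFRZ]. Products are discussed again in [RW2, Example 6.6] and [M, Example 2.3.16], but I know of no other proof of Theorem 1.

The description by primitives has a homotopy-theoretic form in [FRS], and versions with higher Lie algebras as sources are studied in [D] and [MZ]. Equation (5) below is an elementary criterion of the same kind, which we derive directly.

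### What is new

The contribution is the proof of Theorem 1. The Leibniz-rule idea that [SZ] use for moment maps can be applied to the *identity morphisms* of $L_a$ and $L_b$. All the morphism identities for $H$, in every arity and degree, then reduce to
$$\tfrac12(A-a)(B+b)+\tfrac12(A+a)(B-b)=AB-ab. \tag{2}$$
The proof needs no ansatz, no case analysis of the morphism identities, no expansion of unshuffle sums, and no Lie brackets of vector fields. Corollary 2 no longer needs a construction of its own. We also obtain $F=H\circ(f^a\oplus f^b)$ exactly, which [SZ, Remark 4.5] asserts "possibly up to signs".

We use only the coalgebra form of the definitions and the fact, presupposed in the statement, that $L_\infty(M,\omega)$ is an $L_\infty$-algebra. For completeness, the appendix reproves that fact and checks that our sign conventions are those of [SZ].

## 2. The brackets as one equation

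We recall the standard coalgebra language (see [LM]). For an $L_\infty$-algebra $K$, let $C(K)=\bigoplus_{k\ge0}S^k(K[1])$ be the graded symmetric coalgebra. Its grading is written $|\cdot|$, so that $|z_1\cdots z_k|=\sum_i(\deg z_i-1)$. A family $(f_k)_{k\ge1}$ of graded skew-symmetric maps on $K$ is identified with one linear map $f$ on $C(K)$ by
$$f(1)=0,\qquad f(z_1\cdots z_k)=(-1)^{\sum_i(k-i)\deg z_i}\,f_k(z_1,\dots,z_k). \tag{3}$$

- The brackets of $K$ give a map $l\colon C(K)\to K[1]$. It extends to a coderivation $Q$ of degree $1$, and the $L_\infty$-relations say that $Q^2=0$.
- A map $f\colon C(K)\to L[1]$ of degree $0$ with $f(1)=0$ extends to a coalgebra map $\hat f\colon C(K)\to C(L)$. Here $\hat f(1)=1$, and $\hat f(z_1\cdots z_k)$ is the sum, with Koszul signs, of the products $f(z_{I_1})\cdots f(z_{I_r})$ over all partitions $\{I_1,\dots,I_r\}$ of $\{1,\dots,k\}$. The map $f$ is an $L_\infty$-morphism if $l\hat f=fQ$.
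- For a direct sum, $C(K_a\oplus K_b)=C(K_a)\otimes C(K_b)$ and $Q(xy)=(Qx)\,y+(-1)^{|x|}x\,Qy$.

Now let $L=L_\infty(M,\omega)$. Define three linear maps $C(L)\to\Omega(M)$:

- $\theta$ is the projection onto $S^1(L[1])=L[1]\subset\Omega(M)$.
- $E(\alpha_1\cdots\alpha_k)=-[\alpha_1,\dots,\alpha_k]$ for $k\ge0$.
- $W(1)=\omega$, and $W$ vanishes on monomials of positive length. We also write $W$ for the map so defined on any $C(K)$.

The definition of the brackets of $L$ then reads
$$l=d\theta-E+W. \tag{4}$$
Indeed, $E(1)=\omega$ cancels $W(1)$, and $E(\alpha)=d\alpha$ cancels $d\theta(\alpha)$ for $\alpha\in L^0$. What remains is $d$ on $L^{<0}$ and the brackets of arity at least $2$. The sign in (3) is $+1$ whenever $l_k$ is nonzero.

Compose (4) with $\hat f$, and use $\theta\hat f=f$ and $W\hat f=W$. This shows that **$f\colon C(K)\to L[1]$ is an $L_\infty$-morphism if and only if**
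$$df-fQ=E\hat f-W. \tag{5}$$

Suppose $K$ is concentrated in degrees $\le0$. Then $f_k$ takes values in $L^{<0}$ for $k\ge2$, since it has degree $1-k$. As $E$ kills every monomial with a factor in $L^{<0}$, we get
$$E\hat f(z_1\cdots z_k)=E\big(f(z_1)\cdots f(z_k)\big). \tag{6}$$

Finally, put
$$P=\tfrac12(E+W),\qquad\text{so that}\qquad P(\alpha_1\cdots\alpha_k)=-\lambda_k[\alpha_1,\dots,\alpha_k].$$
As differential forms, $\theta(x)$ has degree $n+|x|$ and $P(x)$ has degree $n+1+|x|$. These maps satisfy
$$d\theta-\theta Q=E-W,\qquad dP+PQ=0. \tag{7}$$
The first identity is (4), since $l=\theta Q$. It gives $P=W+\frac12(d\theta-\theta Q)$. We have $dW=0$ because $\omega$ is closed, and $WQ=0$ because $Qx$ has no constant term. So $d^2=0$ and $Q^2=0$ give $dP=-\frac12d\theta Q=-PQ$, which is the second identity.

## 3. Proof of Theorem 1

Let $M=M_a\times M_b$, $\omega=\omega_a\wedge\omega_b$, $n=n_a+n_b+1$ and $L=L_\infty(M,\omega)$. The maps of §2 for the two factors carry subscripts $a$ and $b$. Fix monomials
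$$x=\alpha_1\cdots\alpha_k\in C(L_a),\qquad y=\beta_1\cdots\beta_m\in C(L_b),\qquad k,m\ge0,$$
and put $\varepsilon=(-1)^{p+|x|}$.

**Step 1: the formula.** Under the identification (3), formula (1) becomes
$$H(xy)=(-1)^{p|y|}\Big(\theta_a(x)\wedge P_b(y)+\varepsilon\,P_a(x)\wedge\theta_b(y)\Big). \tag{8}$$
Indeed, the first term of (1) vanishes unless $k=1$ and all $\beta_j$ have degree $0$. Then $|y|=-m$, and the sign in (3) is $(-1)^{m\deg\alpha_1}$. The second term vanishes unless $m=1$ and all $\alpha_i$ have degree $0$. Then $|x|=-k$, $|y|=\deg\beta_1-1$, and the sign in (3) is $+1$.

**Step 2: the right side of (5).** The form (8) has degree $n+|xy|$. So $H$ is a map of degree $0$ into $L[1]$, provided its values on $\alpha\in L_a^0$ and $\beta\in L_b^0$ are Hamiltonian. These values are $\alpha\wedge\omega_b$ and $\omega_a\wedge\beta$, and
$$d(\alpha\wedge\omega_b)=-\iota_{v_\alpha}\omega,\qquad d(\omega_a\wedge\beta)=-\iota_{v_\beta}\omega. \tag{9}$$
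Thus they are Hamiltonian, with the same vector fields as $\alpha$ and $\beta$.

If all $\alpha_i$ and $\beta_j$ have degree $0$, then (6) and (9) give
$$E\hat H(xy)=(-1)^{k+m}\,\iota_{v_{\alpha_1}}\cdots\iota_{v_{\alpha_k}}\iota_{v_{\beta_1}}\cdots\iota_{v_{\beta_m}}(\omega_a\wedge\omega_b)=(-1)^{p|y|}E_a(x)\wedge E_b(y),$$
because each of the $m=-|y|$ contractions $\iota_{v_{\beta_j}}$ passes the $p$-form $\omega_a$. If some entry has negative degree, the two outer expressions both vanish. Also, $W(xy)$ and $W_a(x)\wedge W_b(y)$ both equal $\omega$ if $x=y=1$, and both vanish otherwise. Hence
$$(-1)^{p|y|}(E\hat H-W)(xy)=E_a\wedge E_b-W_a\wedge W_b. \tag{10}$$
Here and in Step 3, the left factor of each wedge product is evaluated at $x$ and the right factor at $y$.

**Step 3: the left side of (5).** The forms $\theta_a(x)$ and $P_a(x)$ have degrees $p+|x|-1$ and $p+|x|$, and $Q$ raises $|\cdot|$ by one. So the Leibniz rules for $d$ and $Q$, applied to (8), give
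$$
\begin{aligned}
(-1)^{p|y|}\,dH(xy)&=d\theta_a\wedge P_b\;-\;\varepsilon\,\theta_a\wedge dP_b\;+\;\varepsilon\,dP_a\wedge\theta_b\;+\;P_a\wedge d\theta_b,\\
(-1)^{p|y|}\,HQ(xy)&=\theta_aQ\wedge P_b\;+\;\varepsilon\,\theta_a\wedge P_bQ\;-\;\varepsilon\,P_aQ\wedge\theta_b\;+\;P_a\wedge\theta_bQ .
\end{aligned}
$$
In the second line, the first and third terms come from $(Qx)\,y$, and the other two from $(-1)^{|x|}x\,Qy$.

Subtract the second line from the first and use (7). The two middle columns cancel, leaving
$$
\begin{aligned}
(-1)^{p|y|}(dH-HQ)(xy)&=(E_a-W_a)\wedge P_b+P_a\wedge(E_b-W_b)\\
&=E_a\wedge E_b-W_a\wedge W_b,
\end{aligned}
$$
where the last equality is (2). This agrees with (10). So $H$ satisfies (5) and is an $L_\infty$-morphism.

**Step 4: injectivity.** For homogeneous $\alpha+\beta\in L_a\oplus L_b$,
$$H_1(\alpha+\beta)=\alpha\wedge\omega_b\pm\omega_a\wedge\beta .$$
Along $M_a$, the first summand has form degree at most $n_a-1$ and the second has form degree $n_a+1$. So the sum vanishes only if both summands do.

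The wedge product of a nonzero form on $M_a$ and a nonzero form on $M_b$ is nonzero: evaluate it at a pair of points where the factors are nonzero. Hence $H_1$ is injective if $\omega_a\ne0$ and $\omega_b\ne0$. Conversely, if $\omega_b=0$ then $H_1$ kills $L_a$, which contains the constant functions. The case $\omega_a=0$ is symmetric. ∎

## 4. Proof of Corollary 2

Define $F=H\circ(f^a\oplus f^b)$. It is a composite of $L_\infty$-morphisms. By (9), its first component
$$F_1(\xi+\eta)=f_1^a(\xi)\wedge\omega_b+\omega_a\wedge f_1^b(\eta)$$
has Hamiltonian vector field $v_\xi+v_\eta$, the generator of the product action. So $F$ is a homotopy moment map.

Let $x=\xi_1\cdots\xi_k$ and $y=\eta_1\cdots\eta_m$. Then $|x|=-k$ and $|y|=-m$, so (8) gives
$$F(xy)=H\big(\hat f^a(x)\,\hat f^b(y)\big)=(-1)^{pm}\Big(f^a(x)\wedge P_b\hat f^b(y)+(-1)^{p+k}\,P_a\hat f^a(x)\wedge f^b(y)\Big).$$
By (6),
$$P_a\hat f^a(x)=-\lambda_k[f^a_1\xi_1,\dots,f^a_1\xi_k],\qquad P_b\hat f^b(y)=-\lambda_m[f^b_1\eta_1,\dots,f^b_1\eta_m].$$
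All arguments have degree $0$, so (3) introduces no sign. This is the stated formula. ∎

## Appendix: two standard facts

**A. Sign conventions.** Let $s$ denote the shift map $K\to K[1]$, of degree $-1$. Under the Koszul rule, (3) says that $f\circ s^{\otimes k}=s\circ f_k$. Since $l_i$ has degree $2-i$ and $f_N$ has degree $1-N$, the same rule gives
$$sl_i\otimes s^{\otimes(j-1)}=(-1)^{i(j-1)}\,s^{\otimes j}\circ(l_i\otimes 1^{\otimes(j-1)}),$$
$$sf_{N_1}\otimes\dots\otimes sf_{N_r}=(-1)^{\gamma}\,s^{\otimes r}\circ(f_{N_1}\otimes\dots\otimes f_{N_r}),\qquad \gamma=\tfrac{r(r-1)}2+\sum_{j}(r-j)N_j .$$
These are exactly the signs $(-1)^{i(j-1)}$ and $(-1)^\gamma$ in [SZ, Definition 1.3 and §4.2]. So $lQ=0$ (equivalently $Q^2=0$) and $l\hat f=fQ$ are the definitions of $L_\infty$-algebra and $L_\infty$-morphism used there.

**B. The observables form an $L_\infty$-algebra** ([R], [Z]). Let $x=\alpha_1\cdots\alpha_k$ with all $\alpha_i\in L^0$, and write $v_i=v_{\alpha_i}$. We have $d\omega=0$ and $\mathcal L_{v_i}\omega=0$. Move $d$ to the right using $d\iota_v+\iota_vd=\mathcal L_v$, and then move $\mathcal L_v$ to the right using $[\mathcal L_v,\iota_w]=\iota_{[v,w]}$. This gives
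$$d\,\iota_{v_1}\cdots\iota_{v_k}\omega=\sum_{i<j}(-1)^{i+j+1}\,\iota_{[v_i,v_j]}\,\iota_{v_1}\cdots\widehat{\iota_{v_i}}\cdots\widehat{\iota_{v_j}}\cdots\iota_{v_k}\omega .$$
For $k=2$, this shows that $l_2(\alpha_1,\alpha_2)$ is Hamiltonian with vector field $[v_1,v_2]$. For general $k$ it then says that $dE(x)=-E(Qx)$, since $E$ kills the terms of $Qx$ involving $l_j$ with $j\ge3$.

If instead $x$ has a factor of negative degree, then every term of $Qx$ has a factor that is of negative degree or exact. An exact form in $L^0$ has Hamiltonian vector field $0$, so $E(x)=0=E(Qx)$.

Thus $dE+EQ=0$ on all of $C(L)$. Equation (4) only restates the definition of the brackets, and using it twice gives
$$lQ=d\,l-EQ=-dE-EQ=0 .$$
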